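\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pr}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator\gcr{gcr}
\DeclareMathOperator\mtr{mtr}

\begin{document}

\title{Typical Completion Ranks Below Twice the Generic Rank}
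\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern of specified entries in a rectangular matrix has one generic completion rank $r$ over the complex numbers, and possibly several typical completion ranks over the reals. Bernstein, Blekherman, and Sinn proved that no typical rank exceeds $2r-1$. We show that the factor $2$ is not optimal: for all sufficiently large $r$, every typical rank is at most $1.999\,r$, whatever the size and shape of the pattern. We also prove their conjecture on the generic completion rank of circulant patterns, and we disprove their conjecture that a non-empty $3$-core forces a typical rank of at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

Low-rank matrix completion asks for values of the missing entries of a partially filled matrix that make its rank as small as possible. We are interested in how much larger this minimum can be over the real numbers than over the complex numbers, when the known entries are generic.

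The positions of the known entries are the edges of a bipartite graph $G$, whose vertices we call \emph{rows} and \emph{columns}. Almost all complex partial matrices with pattern $G$ have the same minimal completion rank \cite{KTT}. This is the \emph{generic completion rank} $\gcr(G)$. An integer is a \emph{typical rank} of $G$ if it is the minimal real completion rank on a non-empty Euclidean open set of real partial matrices. We write $\mtr(G)$ for the largest typical rank.

We briefly review what is known. Bernstein, Blekherman, and Sinn \cite{BBS} showed that the typical ranks are the integers from $\gcr(G)$ to $\mtr(G)$, and that every graph with at least one edge satisfies
\begin{equation}\label{eq:old}
\mtr(G)\le 2\gcr(G)-1
\end{equation}
\cite[Theorem~4.6]{BBS}. Their proof fills in one row or column at a time. Equality holds for the graph of the cube, which has typical ranks $2$ and $3$. Dressler and Krone \cite{DK} obtained better bounds for several circulant patterns, and classified the $n\times n$ patterns with typical rank $n-1$. Generic ranks have also been studied through bipartite rigidity \cite{KNN} and tensor codes \cite{BDGGL}. To our knowledge, \eqref{eq:old} has remained the best bound that is valid for all graphs.

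The factor $2$ is optimal in two neighboring problems. If non-generic data is allowed, then the triangular $2r\times 2r$ pattern, whose generic rank is $r$, can require rank $2r$ \cite[Example~2.10]{BBS}. In symmetric completion, two fully specified diagonal blocks of size $r$ give generic rank $r$, while $2r$ is a typical rank \cite{BBL}. An improvement of the factor in \eqref{eq:old} must therefore use both the genericity of the data and the absence of symmetry.

\subsection{Main Results in Detail}

Our main result lowers the factor $2$ for all bipartite graphs. Its hypothesis is only a count of edges. Call $G$ \emph{$r$-sparse} if every subgraph with $m\ge r$ rows and $n\ge r$ columns has at most $r(m+n-r)$ edges. Graphs of generic completion rank $r$ are $r$-sparse.

\begin{thm*}[Theorem \ref{thm:main}]
Let $r\ge 10^{15}$ and let $G$ be an $r$-sparse bipartite graph. Then $\mtr(G)\le 1.999\,r$.
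\end{thm*}

\begin{cor*}[Corollary \ref{cor:main}]
There is an absolute constant $\varepsilon>0$ such that every bipartite graph $G$ satisfies $\mtr(G)\le(2-\varepsilon)\gcr(G)$.
\end{cor*}

Since $\gcr(G)\le\mtr(G)$, the theorem also shows that the dimension count, applied to all subgraphs, determines the generic completion rank up to a factor smaller than $2$.

An $r$-sparse graph can have minimum degree $2r-1$, so adding one vertex at a time cannot prove the theorem. In Section~\ref{sec:reduction} we add many columns at once, each with more specified entries than the target rank. We give these columns very large components in a small subspace, and let tiny movements of the rows absorb the surplus equations. In the limit the equations become linear, and a theorem of Whiteley \cite{Wh} tells us when they can be solved. In Section~\ref{sec:main} we show that a minimal counterexample would contain a set of columns that can be added in this way.

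Some of these ideas have precedents. Dressler and Krone \cite{DK} produce real completions by imposing extra dependencies on parts of the matrix, and the contraction lemma of \cite{KNN} also lets several vertices share a direction. Finding real solutions near a degenerate one is the idea behind Wang's theorem on pole placement \cite{Wang}. The way a row profits from having many neighbors in a small subspace is modeled on the use of repeated colors in graph coloring \cite{MR}.

Section~\ref{sec:examples} settles two conjectures from \cite{BBS}. The first result disproves \cite[Conjecture~1.4]{BBS}, which predicts a typical rank of at least $3$ whenever the $3$-core is non-empty. It also disproves the planar version.

\begin{prop*}[Proposition \ref{prop:cubic}]
There is a $3$-regular planar bipartite graph whose only typical rank is $2$.
\end{prop*}

The second result proves \cite[Conjecture~5.6]{BBS}. Here $G(n,l)$ is the $n\times n$ pattern in which $n-l$ cyclically consecutive diagonals are unspecified. The cases $l=n-1$, and $n(n-l)=k^2$ with $k$ dividing $n$, were proved in \cite{BBS}.

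\begin{thm*}[Theorem \ref{thm:circulant}]
For all $0\le l\le n$ we have $\gcr(G(n,l))=n-\lfloor\sqrt{n^2-nl}\rfloor$.
\end{thm*}

\subsection{Open problems}

We do not determine the optimal bound, and we do not expect $1.999$ to be close to the truth. The question of whether some bipartite graph has three typical ranks \cite{BBS,DK} is not answered here. In particular, we can neither prove nor disprove either of the following statements.

\begin{pr}
Is $\mtr(G)\le\gcr(G)+1$ for every bipartite graph $G$? Is at least $\mtr(G)\le(1+o(1))\gcr(G)$ as $\gcr(G)\to\infty$?
\end{pr}

Our theorem also leaves \eqref{eq:old} unimproved for small ranks.

\begin{pr}
Is there a graph with $\gcr(G)=r\ge 3$ for which $2r-1$ is a typical rank?
\end{pr}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a bipartite graph. We use the letter $i$ for rows and $j$ for columns, $N(x)$ for the neighborhood of a vertex $x$, and $G[W]$ for the subgraph induced on $W$. For a real number $t$ we put $t^+=\max\{t,0\}$.

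A \emph{configuration} of $G$ in $\R^R$ assigns a vector $u_i\in\R^R$ to each row and a vector $v_j\in\R^R$ to each column. Its \emph{edge values} are $(\ip{u_i}{v_j})_{ij\in E}\in\R^E$. A partial matrix has a real completion of rank at most $R$ exactly when it is the vector of edge values of such a configuration.

\begin{defi}
The graph $G$ is \emph{$R$-completable} if the edge values of its configurations in $\R^R$ are dense in $\R^E$.
\end{defi}

The real completion rank divides $\R^E$ into finitely many semi-algebraic sets. Hence $G$ is $R$-completable if and only if $\mtr(G)\le R$. We will repeatedly use that, by continuity, a map with dense image still has dense image on any dense subset of its domain. The first instance is the following form of \cite[Corollary~4.2]{BBS}.

\begin{lem}\label{lem:vertex}
If $x$ has degree at most $R$ and $G-x$ is $R$-completable, then $G$ is $R$-completable.
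\end{lem}

\begin{proof}
The configurations of $G-x$ in which the vectors at $N(x)$ are linearly independent are dense. For each of them, the vector at $x$ can be chosen to give arbitrary values to the edges at $x$.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $r\ge1$. If $\gcr(G)\le r$, then $G$ is $r$-sparse. Every $r$-sparse graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] A subgraph with $m$ rows and $n$ columns has at most $r(m+n)$ edges.
\item[(b)] The edges can be oriented so that every out-degree is at most $r$.
\item[(c)] If $j$ is a column of degree $d\ge r$, then
\[
\sum_{j'\ne j}\bigl(|N(j)\cap N(j')|-r\bigr)^+\le r(d-r).
\]
\item[(d)] $\mtr(G)\le 2r-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because the $m\times n$ matrices of rank at most $r\le\min\{m,n\}$ form a variety of dimension $r(m+n-r)$. Part (a) follows from the definition if $m,n\ge r$, and from the trivial bound $mn$ otherwise. By Hakimi's orientation theorem \cite{Hak}, (a) is equivalent to (b).

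For (c), let $T$ be the set of columns that give a positive term. If $|T|\le r$, we use that each term is at most $d-r$. Otherwise, the subgraph on $N(j)\cup T$ has at most $r(d+|T|-r)$ edges, and we subtract $r|T|$.

Part (d) is the argument of \cite[Theorem~4.6]{BBS}. A non-empty subgraph of minimum degree at least $2r$ would have $m,n\ge 2r$ and at least $r(m+n)$ edges. So there is no such subgraph, and Lemma~\ref{lem:vertex} applies inductively.
\end{proof}

We need one result from scene analysis, Whiteley's picture theorem. In the language of \cite{KNN} it describes the $(a,1)$-stress free graphs.

\begin{thm}[{\cite{Wh}; see also \cite[Section~5]{KNN}}]\label{thm:whiteley}
Let $a\ge 1$ and let $F$ be a bipartite graph. Suppose that every non-empty set $E'$ of edges, meeting $m'$ rows and $n'$ columns, satisfies $|E'|\le m'+a(n'-1)$. Then, for generic vectors $u_i\in\R^a$, the linear forms
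\[
\ip{u_i}{w_j}+z_i\qquad(ij\in E(F))
\]
in the variables $w_j\in\R^a$ and $z_i\in\R$ are linearly independent.
\end{thm}

We will check the hypothesis in the following form.

\begin{defi}
A family $(N_j)_{j\in J}$ of finite sets is \emph{$a$-admissible} if
\[
\Bigl|\bigcup_{j\in J'}N_j\Bigr|\ge a+\sum_{j\in J'}(|N_j|-a)
\]
for every non-empty $J'\subseteq J$ such that $|N_j|>a$ for all $j\in J'$.
\end{defi}

\begin{lem}\label{lem:admissible}
If the neighborhoods $N_j$ of the columns of $F$ form an $a$-admissible family, then $F$ satisfies the hypothesis of Theorem~\ref{thm:whiteley}.
\end{lem}

\begin{proof}
Let $d_j$ be the degree of $j$ in $E'$ and let $J'=\{j: d_j>a\}$. If $J'$ is empty, then one column meeting $E'$ contributes at most $m'$ edges and each of the others at most $a$. Otherwise
\[
m'\ge\Bigl|\bigcup_{j\in J'}N_j\Bigr|-\sum_{j\in J'}(|N_j|-d_j)\ge a+\sum_{j\in J'}(d_j-a)\ge a+|E'|-an'.\qedhere
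\]
\end{proof}

\section{Adding many columns at once}\label{sec:reduction}

This section contains the algebraic part of the argument. We divide the vertices into a set $W$ that is already completed, a set $H$ that is added one vertex at a time, and a set $I$ of columns that are added simultaneously. The point of the next proposition is that a row of $H$ gives up at most $y$ dimensions to its neighbors in $I$, however many there are.

\begin{prop}\label{prop:reduction}
Let $a,\ell\ge1$ and $b\ge0$ be integers, and put $y=b+\ell$ and $R=a+y$. Let $V=W\sqcup H\sqcup I$, where $I$ consists of columns and $H$ is linearly ordered. For $x\in H$, let $B(x)$ be the set of neighbors of $x$ that lie in $W$ or precede $x$ in $H$. Suppose that
\begin{enumerate}
\item[(a)] $G[W]$ is $R$-completable;
\item[(b)] $|B(j)|\le a$ for each column $j\in H$, and $|B(i)|+\min\{y,|N(i)\cap I|\}\le R$ for each row $i\in H$;
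\item[(c)] each $j\in I$ has at most $b$ neighbors in $W$;
\item[(d)] $I=J_1\sqcup\dots\sqcup J_\ell$, where each family $(N(j)\setminus W)_{j\in J_c}$ is $a$-admissible.
\end{enumerate}
Then $G$ is $R$-completable.
\end{prop}

\begin{exm}
We illustrate the statement on $G(8,6)$, which has generic completion rank $4$ and is $6$-regular, so that Lemma~\ref{lem:vertex} does not apply below rank $6$. (Such patterns are the subject of \cite{DK}, and we claim no novelty for this example.) Take $a=4$, $\ell=1$, $b=0$, and $W=\emptyset$. Let $I$ consist of two columns whose unspecified entries lie in four different rows. Condition (d) reads $8\ge4+2+2$. Order $H$ by listing these four rows, then the six remaining columns, and then the four remaining rows. Each of the last rows has two neighbors in $I$, so $|B(i)|=4$ and (b) holds. Therefore $\mtr(G(8,6))\le5$.
\end{exm}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
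Fix an orthogonal decomposition $\R^R=X\oplus Y_0\oplus Y_1$ with summands of dimensions $a$, $b$, and $\ell$, and put $Y=Y_0\oplus Y_1$. We will construct configurations of $G-I$ together with directions $s_j\in Y$, for $j\in I$, such that
\begin{equation}\label{eq:orth}
\ip{u_i}{s_j}=0\qquad\text{for all $j\in I$ and $i\in N(j)$}.
\end{equation}

\smallskip\noindent\emph{Step 1: the parameter space.}
Let $\cU$ be the set of configurations of $G[W]$ in which, for each $j\in I$, the $Y$-components of the vectors $u_i$ with $i\in N(j)\cap W$ are linearly independent. By (c), it is a non-empty Zariski open set. Let $\cB$ be the vector bundle over $\cU$ whose fiber consists of the tuples $(s_j)\in Y^I$ that satisfy \eqref{eq:orth} for the rows in $W$. For a row $i\in H$ and a point of $\cB$, put
\[
L_i=\{u\in\R^R:\ip{u}{s_j}=0\text{ for all }j\in N(i)\cap I\}.
\]
Then $L_i\supseteq X$, and $\dim L_i\ge R-\min\{y,|N(i)\cap I|\}\ge|B(i)|$. Let $\cP_0\subseteq\cB$ be the non-empty Zariski open set on which every $\dim L_i$ takes its minimal value.

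Write $H=\{x_1<\dots<x_T\}$. Define a vector bundle $\cP_\tau$ over $\cP_{\tau-1}$ by adjoining the vector at $x_\tau$. This vector ranges over $\R^R$ if $x_\tau$ is a column, and over $L_{x_\tau}$ if $x_\tau$ is a row. All points of $\cP_T$ satisfy \eqref{eq:orth}.

The spaces $\cB$ and $\cP_\tau$ arise from an affine space by passing to Zariski open subsets and to vector bundles. They are therefore irreducible, and their non-empty Zariski open subsets are dense in the Euclidean topology. Note that the column vectors $v_j$ and the $X$-components of the row vectors $u_i$ are unconstrained on $\cP_\tau$.

\smallskip\noindent\emph{Step 2: the edges of $G-I$.}
We claim that the edge values of the points of $\cP_\tau$ are dense in the space of partial matrices on $G[W\cup\{x_1,\dots,x_\tau\}]$. For $\tau=0$ this follows from (a).

Suppose that $x_\tau=j$ is a column. Since $|B(j)|\le a$ and the $X$-components are unconstrained, the vectors $u_i$ with $i\in B(j)$ are independent on a non-empty Zariski open subset of $\cP_{\tau-1}$. Suppose instead that $x_\tau=i$ is a row. Since $|B(i)|\le\dim L_i$ and the column vectors are unconstrained, the vectors $v_j$ with $j\in B(i)$ define independent linear forms on $L_i$, again on a non-empty Zariski open subset of $\cP_{\tau-1}$. In both cases the new edges take arbitrary values over a dense subset of $\cP_{\tau-1}$. The claim follows by induction.

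\smallskip\noindent\emph{Step 3: a linear system for the remaining edges.}
Introduce variables $w_j\in\R^R$ for $j\in I$ and $z_i\in Y$ for the rows $i\in H$, and put $z_i=0$ for the rows $i\in W$. Consider the linear forms
\begin{equation}\label{eq:forms}
\ip{u_i}{w_j}+\ip{z_i}{s_j}\qquad(j\in I,\ i\in N(j)).
\end{equation}
We claim that they are independent on a non-empty Zariski open subset $\cP^*$ of $\cP_T$.

Let $h$ be the number of rows in $H$. We first look at the irreducible space $\cB\times X^h$, in which the vectors of these rows are taken from $X$. Choose the following point of it. The vectors of the rows in $W$ lie in $Y_0$, with any $b$ of them independent. For $j\in J_c$ we put $s_j=e_c$, where $e_1,\dots,e_\ell$ is a basis of $Y_1$. The vectors of the rows in $H$ are generic in $X$.

At this point, the forms with $i\in W$ involve only the $Y_0$-components of the $w_j$, and they are independent by (c). The forms with $i\in H$ and $j\in J_c$ involve only the $X$-components of the $w_j$ with $j\in J_c$ and the numbers $\ip{z_i}{e_c}$. For each $c$ they are independent by (d), Lemma~\ref{lem:admissible}, and Theorem~\ref{thm:whiteley}. These $\ell+1$ groups of forms use disjoint sets of variables, so all the forms are independent.

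Independence is a Zariski open condition, so it also holds at some point of $\cP_0\times X^h$. Since $X\subseteq L_i$, that point extends to a point of $\cP_T$. This proves the claim.

\smallskip\noindent\emph{Step 4: passing to the limit.}
Take a point of $\cP^*$ and arbitrary target values for the edges at $I$. Choose $w$ and $z$ so that the forms \eqref{eq:forms} take these values. For $t\ne0$, define a configuration of $G$ by assigning $u_i+tz_i$ to each row, $v_j$ to each column outside $I$, and $t^{-1}s_j+w_j$ to each column in $I$. By \eqref{eq:orth}, an edge $ij$ with $j\in I$ has value
\[
\ip{u_i}{w_j}+\ip{z_i}{s_j}+t\ip{z_i}{w_j}.
\]
Any other edge has value $\ip{u_i}{v_j}+t\ip{z_i}{v_j}$. As $t\to0$, the edges at $I$ converge to their targets, and the edges of $G-I$ converge to their values at the chosen point of $\cP^*$. The latter values are dense, by Step~2 and the density of $\cP^*$ in $\cP_T$.
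\end{proof}

\section{Bounding the maximal typical rank}\label{sec:main}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $r\ge10^{15}$ and let $G$ be an $r$-sparse bipartite graph. Then $\mtr(G)\le1.999\,r$.
\end{thm}

We will apply Proposition~\ref{prop:reduction} to a minimal counterexample. Lemma~\ref{lem:order} provides the set $W$ and the order. The set $I$ will be a random sample of the columns that have small degree and few neighbors in $W$. Lemma~\ref{lem:weights} is used to divide it into admissible classes.

Throughout this section, $r\ge10^{15}$ and
\[
R=\lfloor1.999r\rfloor,\quad \Delta=R+\lfloor0.015r\rfloor,\quad b=\lfloor0.0075r\rfloor,\quad\ell=\lfloor r/32\rfloor,\quad p=\tfrac1{40},\quad\eta=10^{-5}r.
\]
We also put $y=b+\ell$, $a=R-y$, $k=\Delta-a$, and $q=R-r-b$. Up to additive errors smaller than $3$,
\[
\Delta\approx2.014r,\quad y\approx0.03875r,\quad a\approx1.96025r,\quad k\approx0.05375r,\quad q\approx0.9915r.
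\]
Substituting these values gives the following inequalities:
\begin{gather}
R-\eta-\tfrac3{20}y>1.99317r,\label{eq:n1}\\
\tfrac12R+\min\bigl\{\tfrac12(\Delta-R),\ \tfrac{783}{800}b,\ \tfrac3{800}a\bigr\}>1.00683r,\label{eq:n2}\\
\frac{\Delta-r}{a-r}+\frac4{21}<1.247,\qquad 1.247\,pr+\eta<\ell,\label{eq:n3}\\
k\Bigl(1+\frac a{\Delta-r}\Bigr)<0.158r<\tfrac4{25}q.\label{eq:n4}
\end{gather}

\subsection{Ordering the vertices}

For $W\subseteq V$, let $\cE(W)$ be the set of columns outside $W$ that have degree at most $\Delta$ and at most $b$ neighbors in $W$. Given a linear order on $V\setminus W$ and a vertex $x\notin W$, let $N^-(x)$ be the set of neighbors of $x$ that lie in $W$ or precede $x$. Let $N^+(x)=N(x)\setminus N^-(x)$.

\begin{lem}\label{lem:order}
Let $G$ be a non-empty $r$-sparse graph with minimum degree greater than $R$ and with at least as many rows as columns. Then there are a proper subset $W\subsetneq V$ and a linear order on $V\setminus W$ such that every column $j\notin W$ satisfies
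\begin{equation}\label{eq:col}
|N^-(j)|\le a,
\end{equation}
and every row $i\notin W$ satisfies at least one of
\begin{align}
|N^-(i)|-p\,|N^-(i)\cap\cE(W)|+y&\le R-\eta,\label{eq:rowA}\\
|N^-(i)|+p\,|N^+(i)\cap\cE(W)|&\le R-\eta.\label{eq:rowB}
\end{align}
\end{lem}

\begin{proof}
Given $W\subsetneq V$, we try to build the order from its last element backwards. Start with $Z=V\setminus W$. A vertex $x\in Z$ placed after all other vertices of $Z$ would have $N^-(x)=N(x)\cap(W\cup Z)$. If some $x\in Z$ satisfies its required inequality with this set, we place it there, delete it from $Z$, and repeat. If $Z$ becomes empty, we are done. Otherwise we get stuck at a non-empty set $Z$, and we start again with $W\cup Z$ in place of $W$.

Begin with $W_0=\emptyset$, and suppose that no attempt succeeds. We obtain a partition $V=Z_1\sqcup\dots\sqcup Z_T$, where $Z_t$ is the set at which the attempt for $W_{t-1}=Z_1\cup\dots\cup Z_{t-1}$ gets stuck. We will show that $G$ has too many edges.

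Call a column of $Z_t$ \emph{eligible} if it lies in $\cE(W_{t-1})$. For a row $i\in Z_t$, let $f(i)$ be the number of its neighbors in later blocks, and let $e(i)$ be the number of its eligible neighbors in $Z_t$. For a column $j\in Z_t$, let $f(j)$ be the number of its neighbors in earlier blocks. Let $e(j)$ be the number of its neighbors in $Z_t$ if $j$ is eligible, and $0$ otherwise. Counting edges from both ends gives
\begin{equation}\label{eq:double}
\sum_if(i)=\sum_jf(j),\qquad\sum_ie(i)=\sum_je(j).
\end{equation}

When the attempt gets stuck, a row $i\in Z_t$ has $|N^-(i)|=\deg i-f(i)$, and it violates both \eqref{eq:rowA} and \eqref{eq:rowB}. Hence
\[
\deg i>R-\eta-y+f(i)+p\,e(i)\qquad\text{and}\qquad\deg i>R-\eta+(1-p)f(i).
\]
Add these inequalities with weights $\frac3{20}$ and $\frac{17}{20}$. By \eqref{eq:n1},
\begin{equation}\label{eq:rowcount}
\deg i>1.99317r+\tfrac{783}{800}f(i)+\tfrac3{800}e(i).
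\end{equation}

Now let $j\in Z_t$ be a column. We always have $\deg j>R$. If $j$ is not eligible, then $\deg j>\Delta$ or $f(j)>b$. If $j$ is eligible, then $f(j)+e(j)>a$, because $j$ violates \eqref{eq:col}. In all three cases, \eqref{eq:n2} gives
\begin{equation}\label{eq:colcount}
\tfrac12\deg j+\tfrac{783}{800}f(j)+\tfrac3{800}e(j)>1.00683r.
\end{equation}

Let $G$ have $m$ rows and $n\le m$ columns. Summing \eqref{eq:rowcount} and \eqref{eq:colcount} and using \eqref{eq:double}, we obtain
\[
\tfrac32|E|>1.99317\,rm+1.00683\,rn\ge\tfrac32r(m+n).
\]
This contradicts Lemma~\ref{lem:sparse}(a).
\end{proof}

\subsection{Admissible classes of columns}

Let $G$ and $W$ be as in Lemma~\ref{lem:order}, and write $\cE=\cE(W)$. Orient $G$ as in Lemma~\ref{lem:sparse}(b). A column $j\in\cE$ has more than $R-r$ incoming edges, and at most $b$ of them come from $W$. So we can fix a set $O_j\subseteq N(j)\setminus W$ of exactly $q$ rows whose edges to $j$ are directed towards $j$. Each row lies in at most $r$ of these sets.

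For distinct $j,j'\in\cE$, define the symmetric weight
\[
\omega(j,j')=\frac{\bigl(|N(j)\cap N(j')|-r\bigr)^+}{a-r}+\frac{4\,|O_j\cap O_{j'}|}{21q}.
\]
For fixed $j$, the numerators of the first term sum to at most $r(\Delta-r)$ by Lemma~\ref{lem:sparse}(c), and $\sum_{j'}|O_j\cap O_{j'}|\le qr$. Together with \eqref{eq:n3}, this gives
\begin{equation}\label{eq:omega}
\omega(j,j')<2,\qquad\sum_{j'\in\cE\setminus\{j\}}\omega(j,j')<1.247r,\qquad\#\{j':\omega(j,j')>0\}\le3r^2.
\end{equation}

The first term of $\omega$ excludes small violations of admissibility, and the second term excludes large ones.

\begin{lem}\label{lem:weights}
Let $J\subseteq\cE$ satisfy $\sum_{j'\in J\setminus\{j\}}\omega(j,j')<1$ for every $j\in J$. Then the family $(N(j)\setminus W)_{j\in J}$ is $a$-admissible.
\end{lem}

\begin{proof}
Write $N_j=N(j)\setminus W$, so that $|N_j|-a\le k$. Suppose that $J'\subseteq J$ is a non-empty set of $s$ columns whose union $U=\bigcup_{j\in J'}N_j$ satisfies
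\begin{equation}\label{eq:violation}
|U|<a+\sum_{j\in J'}(|N_j|-a).
\end{equation}
Then $s\ge2$. Fix $j\in J'$. For any other $j'\in J'$,
\[
|N_{j'}\setminus N_j|\le|U|-|N_j|<|N_{j'}|-a+(s-2)k,
\]
and so $|N_j\cap N_{j'}|>a-(s-2)k$. Summing the first term of $\omega$ over these $s-1$ columns gives
\[
1>\frac{(s-1)\bigl(a-r-(s-2)k\bigr)}{a-r}=1+\frac{(s-2)\bigl(a-r-(s-1)k\bigr)}{a-r}.
\]
It follows that $(s-1)k>a-r$, that is, $sk>\Delta-r$.

Next, let $d_i$ be the number of $j\in J'$ with $i\in O_j$. Then $\sum_id_i=qs$, and the second term of $\omega$ gives
\[
\sum_id_i^2=qs+\sum_{j\in J'}\ \sum_{j'\in J'\setminus\{j\}}|O_j\cap O_{j'}|<\tfrac{25}4qs.
\]
By the Cauchy--Schwarz inequality, more than $\frac4{25}qs$ rows have $d_i>0$, and they all lie in $U$. Using \eqref{eq:n4} and $sk>\Delta-r$, we find
\[
|U|>\tfrac4{25}qs>sk+a\,\frac{sk}{\Delta-r}>sk+a.
\]
This contradicts \eqref{eq:violation}.
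\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some $r$-sparse graph is not $R$-completable, and let $G$ be one with the fewest vertices. By Lemma~\ref{lem:vertex}, its minimum degree is greater than $R$. After transposing, we may assume that it has at least as many rows as columns. Choose $W$ and an order as in Lemma~\ref{lem:order}, and let $\cE$ and $\omega$ be as above.

For a row $i\notin W$, put $S_i=N^-(i)\cap\cE$ if $i$ satisfies \eqref{eq:rowA}, and $S_i=N^+(i)\cap\cE$ otherwise. In the first case $(1-p)|S_i|\le R$, and in the second case $p|S_i|\le R$. Thus $|S_i|\le80r$. We claim that there is a set $I\subseteq\cE$ such that
\begin{align}
\bigl||S_i\cap I|-p|S_i|\bigr|&\le\eta&&\text{for every row }i\notin W,\label{eq:sampleA}\\
\sum_{j'\in I\setminus\{j\}}\omega(j,j')&\le1.247\,pr+\eta&&\text{for every }j\in\cE.\label{eq:sampleB}
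\end{align}

Put each column of $\cE$ into $I$ independently with probability $p$, and let $\xi_j$ be the indicator of $j\in I$. By \eqref{eq:omega}, each required inequality holds unless a certain sum $\sum_jc_j\xi_j$ differs from its mean by more than $\eta$. Each of these sums has $\sum_jc_j^2\le80r$. By Hoeffding's inequality \cite{Hoe}, each such bad event has probability at most
\[
2\exp\Bigl(-\frac{2\eta^2}{80r}\Bigr)=2\exp\Bigl(-\frac r{4\cdot10^{11}}\Bigr)=:\theta.
\]
Each bad event depends on at most $3r^2$ of the $\xi_j$. Each $\xi_j$ affects at most $\Delta+3r^2\le4r^2$ bad events, because $\deg j\le\Delta$ and $\omega$ is symmetric. So each bad event is mutually independent of all but at most $12r^4$ others. Since $\mathrm{e}\,\theta\,(12r^4+1)<1$ for $r\ge10^{15}$, the Lov\'asz Local Lemma \cite[Chapter~5]{AS} shows that with positive probability no bad event occurs. This proves the claim.

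Let $H=V\setminus(W\cup I)$, with the induced order. We check the hypotheses of Proposition~\ref{prop:reduction}. Condition (a) holds by the minimality of $G$, since $W\ne V$. Condition (c) holds because $I\subseteq\cE$.

For (b), note that $B(x)=N^-(x)\setminus I$. The condition on columns is \eqref{eq:col}. If a row $i$ satisfies \eqref{eq:rowA}, then \eqref{eq:sampleA} gives
\[
|B(i)|+y=|N^-(i)|-|S_i\cap I|+y\le R.
\]
Otherwise it satisfies \eqref{eq:rowB}, and \eqref{eq:sampleA} gives
\[
|B(i)|+|N(i)\cap I|=|N^-(i)|+|S_i\cap I|\le R.
\]

For (d) we use an argument of Lov\'asz \cite{Lov}. Divide $I$ into $\ell$ possibly empty classes so that the total weight $\omega$ of the pairs lying in a common class is minimal. Moving one column to another class cannot decrease this total. Hence the weight from a column to its own class is at most the average of its weights to the $\ell$ classes. By \eqref{eq:sampleB} and \eqref{eq:n3}, this average is less than $1$. Lemma~\ref{lem:weights} now gives (d).

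By Proposition~\ref{prop:reduction}, $G$ is $R$-completable, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
There is an absolute constant $\varepsilon>0$ such that every $r$-sparse bipartite graph $G$ satisfies $\mtr(G)\le(2-\varepsilon)r$. In particular, $\mtr(G)\le(2-\varepsilon)\gcr(G)$ for every bipartite graph $G$.
\end{cor}

\begin{proof}
Take $\varepsilon=10^{-15}$. Use Theorem~\ref{thm:main} if $r\ge10^{15}$, and Lemma~\ref{lem:sparse}(d) otherwise. The last statement follows from the first claim of Lemma~\ref{lem:sparse}; it is trivial if $G$ has no edges.
\end{proof}

\section{Planar bipartite and circulant graphs}\label{sec:examples}

This section treats two families from \cite{BBS}. For planar graphs we use a variant of the limit in Section~\ref{sec:reduction}, in which $I$ contains both rows and columns. For circulant graphs we work with tangent spaces.

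\subsection{Planar bipartite graphs}

Delete one vertex from the graph of the cube. What remains has vertices $o,x_1,x_2,x_3,y_1,y_2,y_3$, with edges $ox_\alpha$ and $x_\alpha y_\beta$ for $\alpha\ne\beta$. Take a second copy with primed vertices and add the three edges $y_\beta y_\beta'$. The resulting graph $\Gamma$ is $3$-regular, planar, and bipartite.

\begin{prop}\label{prop:cubic}
The only typical rank of $\Gamma$ is $2$.
\end{prop}

\begin{proof}
Since $\Gamma$ contains a cycle, $\gcr(\Gamma)\ge2$. It remains to show that $\Gamma$ is $2$-completable. The set $I=\{x_1,y_1,x_2',y_2'\}$ is independent, and $\Gamma-I$ is the path
\[
y_2,\ x_3,\ o,\ x_2,\ y_3,\ y_3',\ x_1',\ o',\ x_3',\ y_1'.
\]
The edges at $I$ form a forest. Indeed, they form four stars, and the only shared leaves are $y_2$, for the stars at $x_1$ and $y_2'$, and $y_1'$, for the stars at $y_1$ and $x_2'$.

Prescribe non-zero values on all edges. Working along the path, choose non-zero numbers $u_x$, for $x\notin I$, such that $u_xu_{x'}$ is the prescribed value on each edge $xx'$ of $\Gamma-I$. Working outwards from a root in each component of the forest, choose numbers $w_c$, for $c\in I$, and $z_x$, for $x\notin I$, such that $u_xw_c+z_x$ is the prescribed value on each edge $xc$.

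Assign the vector $(u_x,tz_x)$ to each $x\notin I$ and the vector $(w_c,t^{-1})$ to each $c\in I$. The edges at $I$ have exactly the prescribed values. An edge $xx'$ of the path is off by $t^2z_xz_{x'}$, which tends to $0$ with $t$.
\end{proof}

\subsection{Bipartite circulant graphs}

Index the rows and the columns of $G(n,l)$ by $\Z/n\Z$, and put $k=n-l$. The unspecified entries are $(i,i+t)$ for $0\le t<k$. As in \cite{BBS}, we test surjectivity on the tangent space at a matrix with well-chosen kernels. We take kernels spanned by characters.

\begin{thm}\label{thm:circulant}
For all $0\le l\le n$ we have $\gcr(G(n,l))=n-\lfloor\sqrt{n^2-nl}\rfloor$.
\end{thm}

\begin{proof}
Let $c=\lfloor\sqrt{nk}\rfloor\le n$. The matrices of rank at most $n-d$ have codimension $d^2$, and there are $nk$ unspecified entries. Hence $\gcr(G(n,l))\ge n-c$. For the reverse inequality we may assume that $c\ge1$.

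Any two $c$-dimensional subspaces $P,Q\subseteq\C^n$ are the left and right kernels of a matrix of rank $n-c$. This matrix is a smooth point of the variety of matrices of rank at most $n-c$, and the annihilator of its tangent space is $P\otimes Q$. So it suffices to find $P$ and $Q$ such that no non-zero matrix in $P\otimes Q$ vanishes at all unspecified positions. The tangent space then projects onto the specified entries, and the projection of the variety is dominant.

Let $\zeta=\exp(2\pi\sqrt{-1}/n)$, and consider the $c$-element subsets
\[
A=\{0,1,\dots,c-1\},\qquad B=\{\lfloor\nu n/c\rfloor:0\le\nu<c\}
\]
of $\Z/n\Z$. Every $\sigma\in\Z/n\Z$ has at most $k$ representations $\sigma=\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$. Indeed, such representations correspond to the integers $\nu$ for which $\nu n/c$ lies in the interval $[\sigma-c+1,\sigma+1)$. These $\nu$ lie in a half-open interval of length $c^2/n\le k$.

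Let $P$ be spanned by the vectors $(\zeta^{\alpha i})_i$ with $\alpha\in A$, and let $Q$ be spanned by the vectors $(\zeta^{\beta j})_j$ with $\beta\in B$. A matrix in $P\otimes Q$ has entries $M_{ij}=\sum_{\alpha,\beta}z_{\alpha\beta}\zeta^{\alpha i+\beta j}$. Suppose that $M_{i,i+t}=0$ for all $i$ and all $0\le t<k$. Taking the discrete Fourier transform in $i$ gives
\[
\sum_{\alpha+\beta=\sigma}z_{\alpha\beta}\,\zeta^{\beta t}=0\qquad(\sigma\in\Z/n\Z,\ 0\le t<k).
\]
For each $\sigma$, this is a Vandermonde system of $k$ equations in at most $k$ unknowns, with distinct nodes $\zeta^\beta$. Hence every $z_{\alpha\beta}$ is zero.
\end{proof}

\end{document}
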